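\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\GL}{GL}
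\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Random affine code tree fractals]
{Random affine code tree fractals: exceptional parameters and large norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, almost surely, the zero of the pressure gives the Hausdorff,
packing and box counting dimensions of a random affine code tree fractal for all
translation vectors outside a non-random set of codimension at least one. The
linear parts are arbitrary invertible matrices of norm at most $1/2$, and the
codimension is sharp. Under a twisting condition we also remove the bound $1/2$:
for any distinct translations, the formula holds for all but countably many
contracting rescalings of the linear parts. For finitely many maps it follows
that the formula holds for almost all contracting linear parts, in every
dimension and with no separation condition.
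\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A theorem of Falconer \cite{Fa}, in the form given to it by Solomyak \cite{So},
says that the dimension of a self-affine set in $\R^d$ is the zero of the
pressure, capped at $d$, for Lebesgue almost all translation vectors, provided
that the linear parts have norms less than $1/2$. It is enough that
$\|T_i\|+\|T_j\|<1$ for $i\ne j$ (see \cite{BSS}), but for general matrices some
such bound is needed \cite{PU}. This raises two questions. How large is the
exceptional set of translations? What is typical when the norms are larger?

Falconer and Miao \cite{FM} and Feng, Lo and Ma \cite{FLM} estimated the
Hausdorff dimension of the set of translations at which the dimension is below a
given smaller value. We know of no earlier result giving the whole exceptional
set positive codimension for general matrices. Much more is known for special
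classes. Hochman \cite{Ho1,Ho2} obtained exceptional sets of codimension one for
families of self-similar sets. The exact overlaps conjecture was recently proved
on the line by OpenAI \cite{OA} and by Kittle and Kogler \cite{KK}, and Rapaport
\cite{Ra} proved its analogue for diagonal systems. Strongly irreducible
non-conformal planar systems were treated by B\'ar\'any, Hochman and Rapaport
\cite{BHR} under the strong open set condition and by Hochman and Rapaport
\cite{HR} under exponential separation. Li, Pan and Zhang \cite{LPZ} proved the
formula in all dimensions for Zariski dense linear parts under the strong open
set condition. In the presence of overlaps they express the dimension of a
self-affine measure through its Furstenberg entropy, which their method does not
evaluate. For fixed translations and typical matrices subject to norm
restrictions, see \cite{BKK}.

We study both questions for the random affine code tree fractals with necks of
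\cite{JJKKSS}. These include self-affine sets and $V$-variable fractals. The
dimension formula was established for them under additional hypotheses in
\cite{JJKKSS,JJLS}. E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, M.~Wu and W.~Wu
\cite[Theorem 3.5]{JJWW} removed these hypotheses. They proved that if the norms
are bounded by a number less than $1/2$, and the law of the tree is ergodic with
integrable first neck, then almost surely the formula holds for Lebesgue almost
all translation vectors $\ba\in\R^{d\cA}$.

Our first main result (Theorem~\ref{mainA}) replaces the null set in \cite{JJWW}
by a non-random set of packing dimension at most $d\cA-1$. This bound is sharp.
No hypothesis is added, and the norm condition is relaxed to one which includes
the endpoint $1/2$. The second (Theorem~\ref{mainB}) allows arbitrary
contractions. Under a twisting condition, related to the Falconer--Sloan
condition of \cite{FS,JJLS} and void for $d=1$, the formula holds for the maps
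$tT_e+a_e$ for all but countably many $t$. Here the translations need only be
distinct within each function system. Consequently, for finitely many maps and
any such translations, the formula holds for almost all contracting matrices
(Corollary~\ref{generic}). As far as we know, these results are new even for
deterministic self-affine sets when $d\ge3$. Unlike \cite{OA,KK,Ra}, they do not
identify the exceptional parameters.

The proofs use entropy in place of net measures and potentials. The guiding idea
is due to Wu \cite{Wu}, who showed that in a transversal family of self-similar
measures on the line the dimension jumps at each exceptional parameter, so that
there are only countably many of them. His proof rests on Hochman's inverse
theorem. We work with the conditional entropies which appear in the
Ledrappier--Young formulae of Feng and Hu \cite{FH} and Feng \cite{Fe}, and
obtain the jump by a different argument (Proposition~\ref{key}). If such an
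entropy is positive and fails to jump in enough directions, then the projected
measure has translation invariant blow-ups along a sequence of scales. Comparing
the mass of a ball with that of its preimage then bounds the entropy by its
expected value. No independence is used, so the argument applies to equilibrium
states in an arbitrary ergodic environment.

Section~\ref{notation} describes the model and collects the known facts that we
use. The theorems are stated and proved in Section~\ref{results}.

\section{Notation and preliminaries}\label{notation}

Our setting is that of \cite{JJKKSS,JJWW}. For each $\lambda$ in a topological
space $\Lambda$, let $F^\lambda=\{T_e+a_e\mid e=(\lambda,i),\ 1\le i\le
M_\lambda\}$ be an affine iterated function system on $\R^d$, depending Borel
measurably on $\lambda$. Writing $\sigma_1\ge\dots\ge\sigma_d$ for the singular
values, we assume throughout that
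\[
1\le M_\lambda\le M,\qquad \sup_e|a_e|<\infty,\qquad
0<\underline\sigma\le\sigma_d(T_e)\le\|T_e\|\le\overline\sigma<1 .
\]
A \emph{code tree} is a rooted tree with vertices labelled by $\Lambda$, in which
a vertex with label $\lambda$ has $M_\lambda$ children, reached by edges labelled
$(\lambda,1),\dots,(\lambda,M_\lambda)$. For a finite path $\bi$ with edge labels
$e_1,\dots,e_n$, put $T_\bi=T_{e_1}\cdots T_{e_n}$. An infinite path from the
root codes the point
\begin{equation}\label{coding}
Z(\bi)=\sum_{n\ge0}T_{e_1}\cdots T_{e_n}a_{e_{n+1}},
\end{equation}
and these points form the \emph{code tree fractal}. A level of the tree is a
\emph{neck} if the labelled subtrees rooted at that level are all the same. Let
$\Omega$ be the space of code trees equipped with a list $1\le N_1<N_2<\cdots$ of
necks, and let $\Xi\colon\Omega\to\Omega$ move the root to level $N_1$. In the
whole paper, $P$ is an ergodic $\Xi$-invariant Borel probability measure on
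$\Omega$ with $\bar N:=\int N_1\,dP<\infty$.

For $0<s\le d$ and $m=\lceil s\rceil$, let
$\Phi^s=\sigma_1\cdots\sigma_{m-1}\sigma_m^{s-m+1}$, and let $\Phi^0=1$. Put
$S^\omega(n,s)=\sum_\bi\Phi^s(T_\bi)$, summed over the paths of length $n$ from
the root of $\omega$. By \cite[Theorem 4.3]{JJKKSS}, almost surely the
\emph{pressure} $p(s)=\lim_n\frac1n\log S^\omega(n,s)$ exists for all $s$. It is
continuous, and $p(s+\vep)\le p(s)+\vep\log\overline\sigma$. By Kingman's theorem
it is non-random and
\begin{equation}\label{kingman}
\int\log S^\omega(N_n,s)\,dP\ge n\bar Np(s).
\end{equation}

We consider two families of systems.
\begin{itemize}
\item[(T)] \emph{Translations.} As in \cite{JJWW}, the labels $e$ are divided
into finitely many Borel classes, $\cA$ in number, so that different maps of one
$F^\lambda$ belong to different classes. The maps of a class share their
translation, and these translations form the parameter $\ba\in\R^{d\cA}$.
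\item[(S)] \emph{Scalings.} The $a_e$ are fixed, no classes are needed, and $T_e$
is replaced by $tT_e$, where $0<t<1/\overline\sigma$.
\end{itemize}
We write $\zeta$ for either parameter and $A^\omega_\zeta$ for the fractal, and
we set $t=1$ in (T). The pressure is then $p(s)+s\log t$. Its zero, capped at
$d$, is
\[
s_*(t)=\max\{s\in[0,d]\mid p(s)+s\log t\ge0\}.
\]
Thus $s_*(1)$ is the number $\min\{s_0,d\}$ of \cite{JJWW}. The formula to be
proved is
\begin{equation}\label{formula}
\dimH A^\omega_\zeta=\dimp A^\omega_\zeta=\dimb A^\omega_\zeta=s_*(t).
\end{equation}
One half of it is Falconer's covering argument.

\begin{lemma}\label{upper}
Almost surely, the upper box counting dimension of $A^\omega_\zeta$ is at most
$s_*(t)$ for all $\zeta$.
\end{lemma}

\begin{proof}
Let $s_*(t)<s\le d$ and $m=\lceil s\rceil$, and absorb $t$ into the matrices.
The sum of $\Phi^s(T_\bi)$ over all finite paths from the root is finite. Given
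$r<1$, stop each path as soon as $\sigma_m(T_\bi)\le r$. The corresponding piece
of the fractal is covered by
$C\Phi^s(T_\bi)\sigma_m(T_\bi)^{-s}\le C\Phi^s(T_\bi)(\underline\sigma r)^{-s}$
balls of radius $r$. Hence $O(r^{-s})$ balls suffice in all.
\end{proof}

Subspaces $U,U'\subset\R^d$ are \emph{transverse} if $U\cap U'=\{0\}$ or
$U+U'=\R^d$. We say that the \emph{twisting condition} holds if there is $K$ such
that the following has positive probability: for any three pairs of subspaces
$(U_i,U_i')$ there is a path $\bi$ of length $N_K$ from the root such that
$T_\bi U_i$ is transverse to $U_i'$ for $i=1,2,3$. This does not depend on $t$.
It is not used in Theorem~\ref{mainA}.

Next we pass to a two-sided system. Call the finite tree between two consecutive
necks a \emph{block}, its edges being marked with their matrices and with their
classes or translations. Blocks form a standard Borel space, and the blocks of
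$\omega$ form a stationary ergodic sequence which determines $A^\omega_\zeta$.
Taking the natural extension, we may assume that
$\omega=(\omega_n)_{n\in\mathbb Z}$ is a two-sided sequence of blocks, the tree
being built from $\omega_1,\omega_2,\dots$. Let $\cX$ be the space of points
$x=(\omega,(x_n)_{n\in\mathbb Z})$, where the \emph{letter} $x_n$ is a path
through $\omega_n$, recorded as a word over $\{1,\dots,M\}$. Let $\theta$ be the
left shift on $\cX$, and put
\[
\cP=\sigma(\omega,x_n:n\le0),\qquad \cP^+=\sigma(\omega,x_n:n\ge1).
\]
Denote by $Z(x)$ the point coded by $x_1x_2\cdots$ and by $T^{(n)}(x)$ the linear
part along $x_1\cdots x_n$, and write $T=T^{(1)}$. These depend on $\zeta$, and
$\zeta\mapsto Z_\zeta$ is continuous in the supremum norm. A \emph{lift} is a
probability measure on $\cX$ whose $\omega$-marginal is $P$.

Fix an invariant ergodic lift $\mu$, with expectation $\E$. Functions and
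$\sigma$-algebras are understood modulo null sets. Call a $\sigma$-algebra
$\cG\supset\cP$ \emph{admissible} if $\theta^{-1}\cG=\cG\vee\sigma(x_1)$. For
instance, $\cP$ is admissible. Let $\mu_x^\cG$ be the conditional measures, and
set
\[
q_\cG(x)=\mu_x^\cG\{x'\mid x_1'=x_1\},\qquad
h(\cG)=H(x_1\mid\cG)=-\E\log q_\cG,\qquad h=h(\cP).
\]
Then $h(\cG)\le h\le\bar N\log M$. Admissibility gives
\begin{equation}\label{cond}
\theta_*\bigl(\mu_x^\cG|_{\{x_1'=x_1\}}\bigr)=q_\cG(x)\,\mu_{\theta x}^\cG .
\end{equation}
So the cylinder $[x_1\cdots x_n]$ has $\mu_x^\cG$-measure
$\prod_{j<n}q_\cG(\theta^jx)$. It follows that
$H(x_1\cdots x_n\mid\cG)=nh(\cG)$ and, by Birkhoff's theorem, that almost all
$\mu_x^\cG$ are non-atomic if $h(\cG)>0$.

For a bounded measurable $Y\colon\cX\to\R^D$, write $\cG\vee Y=\cG\vee\sigma(Y)$,
and let $\Delta_Y^\cG(x)$ be the set of differences of points in the support of
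$Y_*\mu_x^\cG$. We call $Y$ \emph{$\cG$-affine with linear part}
$B\colon\cX\to\GL_D(\R)$ if $B$ and $Y-B(Y\circ\theta)$ are
$\theta^{-1}\cG$-measurable. In that case $\cG\vee Y$ is admissible, and
\eqref{cond} gives
\begin{equation}\label{diff}
B(x)\Delta_Y^\cG(\theta x)\subset\Delta_Y^\cG(x).
\end{equation}
A measurable field $W$ of subspaces is \emph{$B$-invariant} if
$B(x)W(\theta x)=W(x)$. It is enough to check the inclusion $\subset$, because
$\dim W$ and $\dim W\circ\theta$ have the same distribution. Invariant fields
have constant dimension by ergodicity.

Oseledets' theorem provides numbers $0<\chi_1<\dots<\chi_\ell$ and a
$T$-invariant splitting $\R^d=E_1\oplus\dots\oplus E_\ell$ such that
\[
\lim_{n\to\infty}\tfrac1n\log|T^{(n)}(x)^{-1}v|=\chi_j
=-\lim_{n\to\infty}\tfrac1n\log|T^{(n)}(\theta^{-n}x)v|
\quad\text{for }v\in E_j(x)\setminus\{0\}.
\]
The splitting does not depend on $\zeta$. The sum $E_{>k}=\bigoplus_{j>k}E_j$ is
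$\cP$-measurable, and $E_{\le k}$ is $\cP^+$-measurable. Put
\[
d_j=\dim E_j,\qquad D_k=\sum_{j\le k}d_j,\qquad L_k=\sum_{j\le k}d_j\chi_j .
\]
For $D_{k-1}\le s\le D_k$ we have
\[
\varphi(s):=-\lim_{n\to\infty}\tfrac1n\E\log\Phi^s(T^{(n)})
=L_{k-1}+(s-D_{k-1})\chi_k .
\]
Let $\pi_k(x)\colon\R^d\to\R^{D_k}$ be the orthogonal projection with kernel
$E_{>k}(x)$, written in a $\cP$-measurable orthonormal frame. Then $Z^k=\pi_kZ$
is $\cP$-affine. Its linear part $T_k$ is defined by
$T_k(\pi_k\circ\theta)=\pi_kT$, and it satisfies $\|T_k\|\le\|T\|$ and
$\E\log|\det T_k|=-L_k$. We call $\zeta$ \emph{regular for $\mu$} if
\begin{equation}\label{regular}
h(\cP\vee Z_\zeta^k)\le(h-L_k)^+\quad\text{for }k=1,\dots,\ell .
\end{equation}

For family (S) we need two further results. The first is Ledrappier's invariance
principle \cite{Le} (see also \cite[Theorem B]{AV}), applied to Dirac masses in
an exterior power.

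\begin{theorem}\label{invariance}
Let $f$ be an invertible ergodic transformation of a standard probability space,
and let $\mathcal B$ be a $\sigma$-algebra such that
$f^{-1}\mathcal B\subset\mathcal B$ and the $f^n\mathcal B$ together generate all
measurable sets. Let $C$ be a $\mathcal B$-measurable map into $\GL_m(\R)$ with
$\log\|C^{\pm1}\|$ integrable, whose cocycle has a single Lyapunov exponent. Then
every measurable field of subspaces with $C(x)W(x)=W(fx)$ is
$\mathcal B$-measurable.
\end{theorem}

The second is due to Breuillard, Green, Guralnick and Tao \cite{BGGT}. It is used
only in Corollary~\ref{generic}.

\begin{theorem}\label{dense}
For $d\ge2$, the group $\SL_d(\mathbb C)$ has a non-abelian free subgroup all of
whose non-abelian subgroups are Zariski dense.
\end{theorem}

\section{Results}\label{results}

We first reduce \eqref{formula} to regularity, then prove a criterion for
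regularity, and finally apply the criterion to the two families. The measures we
use are equilibrium states, obtained by the averaging argument that
K\"aenm\"aki \cite{Ka} used in the deterministic case.

\begin{proposition}\label{equilibrium}
For each $s\in(0,d]$ there is an invariant ergodic lift $\mu_s$ such that
$\varphi(s)\le h$ at every parameter with $s\le s_*(t)$. Under the twisting
condition, $\mu_s$ can be chosen so that, for some $c>0$ and some Borel set
$\Omega_0$ with $P(\Omega_0)>0$, the following holds.
\begin{itemize}
\item[(R)] Almost surely on $\{\omega\in\Omega_0\}$, the conditional law of
$x_1\cdots x_K$, given $\omega$ and all the other letters, gives mass at least
$c$ to each of the sets $\cS(U,U')=\{u\mid T_uU\text{ is transverse to }U'\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Scaling by $t$ adds $s\bar N\log t$ to $h-\varphi(s)$. So it suffices to achieve
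$h-\varphi(s)\ge\bar Np(s)$ at $t=1$.

A lift $\nu$ is determined by the conditional probabilities $\nu_v(\omega)$ of
the cylinders $v$ that prescribe finitely many letters. With the topology of weak
convergence of every $\nu_v$ in $L^2(P)$, the lifts form a compact metrisable
convex set. Indeed, the consistency relations are finite sums on any set where
the blocks involved have bounded height, so they pass to weak limits. Define
\[
\Psi_n(\nu)=H_\nu(x_1\cdots x_n\mid\omega)+\int\log\Phi^s(T^{(n)})\,d\nu .
\]
This is the $P$-integral of a concave function of the $\nu_v$ which is $O(N_n)$.
Hence $\Psi_n$ is concave and norm continuous, and therefore weakly upper
semicontinuous. Also $|\Psi_n|=O(n)$ and
$\Psi_{n+m}(\nu)\le\Psi_n(\nu)+\Psi_m(\theta^n_*\nu)$.

Let $\nu_n$ be the lift under which, given $\omega$, the word $x_1\cdots x_n$ has
probability proportional to $\Phi^s(T^{(n)})$ and the other letters are
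independent and uniform. By \eqref{kingman}, $\Psi_n(\nu_n)\ge n\bar Np(s)$. Put
$\bar\nu_n=\frac1n\sum_{j<n}\theta^j_*\nu_n$. Cutting $\{1,\dots,n\}$ into
intervals of length $m$ in the $m$ possible ways gives
\[
m\Psi_n(\nu_n)\le\sum_{j<n}\Psi_m(\theta^j_*\nu_n)+O(m^2)
\le n\Psi_m(\bar\nu_n)+O(m^2).
\]
So a limit point $\bar\nu$ of $(\bar\nu_n)$ is invariant and satisfies
$\Psi(\bar\nu)\ge\bar Np(s)$, where $\Psi=\inf_m\Psi_m/m=\lim_m\Psi_m/m$ on
invariant lifts. The function $\Psi$ is upper semicontinuous. It is affine, since
mixing two lifts raises the entropy by at most $\log2$ above the average. By
Bauer's principle, it attains its maximum at an extreme invariant lift $\mu_s$.
Conditioning an invariant lift on an invariant set gives a lift, because $P$ is
ergodic. Hence $\mu_s$ is ergodic, and $\Psi(\mu_s)=h-\varphi(s)$.

Now suppose that $\omega$ has the property in the twisting condition, and let
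$m=\lceil s\rceil$. For invertible matrices $C,C'$ and $i\in\{m-1,m\}$, the
singular value decomposition gives decomposable unit vectors
$v_i,v_i'\in\wedge^i\R^d$ such that, for all $u$,
\[
\|\wedge^i(CT_uC')\|\ge\|\wedge^iC\|\,\|\wedge^iC'\|\,
|\langle v_i,(\wedge^iT_u)v_i'\rangle| .
\]
The non-vanishing of each of these two inner products is a transversality
condition. So every $\cS(U,U')$ contains a word $u$ for which both are non-zero.
There are finitely many sets $\cS(U,U')$, and the decomposable unit vectors form
a compact set. Since
$\Phi^s=\|\wedge^{m-1}\cdot\|^{m-s}\|\wedge^m\cdot\|^{s-m+1}$ is
submultiplicative, there is $c(\omega)>0$ with
\[
\sum_{u\in\cS(U,U')}\Phi^s(CT_uC')\ge c(\omega)\sum_u\Phi^s(CT_uC')
\quad\text{for all }C,C',U,U'.
\]
Choose $c$ and $\Omega_0$ so that $c(\omega)\ge c$ on $\Omega_0$. Then
$\theta^j_*\nu_n$ satisfies (R) for $0\le j\le n-K$. Property (R) is a family of
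linear inequalities between the $\nu_v$, so it defines a closed convex set of
lifts, and this set contains $\bar\nu$. Apply Bauer's principle to its invariant
members. Invariant sets belong to $\cP$, so conditioning on one preserves (R).
The extreme point obtained is therefore ergodic, as before.
\end{proof}

The following lemma realises a conditional entropy, up to a small error, by a
predictor which depends continuously on the observation. Call
$g(x,y)=\sum_{i=1}^I\alpha_i(x)\beta_i(y)$ \emph{elementary} if the $\alpha_i$
are bounded and $\cG$-measurable and the $\beta_i$ are bounded and Lipschitz. The
functions $g(\cdot,Y)$ are dense in $L^1(\cG\vee Y)$.

\begin{lemma}\label{predictor}
Let $\cG$ be admissible, $Y\colon\cX\to\R^D$ bounded and measurable,
$w=x_1\cdots x_m$ and $\vep>0$. There are positive probability vectors
$Q(x,y,\cdot)$ on the words of $m$ letters allowed by $\omega$ such that $Q$ is
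$\cG$-measurable in $x$, $\log Q$ is Lipschitz in $y\in\R^D$ with a uniform
constant, and
\[
-\E\log Q(x,Y(x),w)\le H(w\mid\cG\vee Y)+\vep .
\]
\end{lemma}

\begin{proof}
For a word $u$ with at most $R$ edges, put
$g_u=\max\{\log\mu(w=u\mid\cG\vee Y),-R^2\}$ on $\{N_m\le R\}$. In all other
cases put $g_u=0$. Let $Q(u)=e^{g_u}/\sum_{u'}e^{g_{u'}}$, summed over the
allowed words. Then
\[
-\E\log Q(w)\le H(w\mid\cG\vee Y)+\log(1+M^Re^{-R^2})
+\log M\int_{\{N_m>R\}}N_m\,dP,
\]
and the error is below $\vep/2$ for large $R$. The map $(g_u)_u\mapsto\log Q$ is
$2$-Lipschitz in the supremum norm. It remains to approximate the finitely many
non-zero $g_u$ in $L^1$ by elementary functions.
\end{proof}

We can now carry out the reduction. Because predictors are continuous, one null
set of trees serves all parameters.

\begin{proposition}\label{reduction}
In either family, for $P$-almost all $\omega$, formula \eqref{formula} holds at
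every $\zeta$ which is regular for all the measures $\mu_s$ with
$s\in\mathbb Q\cap(0,d]$.
\end{proposition}

\begin{proof}
Let $\zeta_0$ be regular for $\mu=\mu_s$, suppose that $\varphi(s)\le h$ at
$\zeta_0$, and let $s'<s$. We find a neighbourhood $\mathcal U$ of $\zeta_0$ such
that, almost surely, $\dimH A_\zeta^\omega\ge s'$ for all $\zeta\in\mathcal U$.
For each rational pair $s'<s$, countably many of these neighbourhoods cover all
such $\zeta_0$. Hence the proposition will follow from
Proposition~\ref{equilibrium} and Lemma~\ref{upper}.

The numbers $\chi_k$ and $L_k$ below refer to $\zeta_0$. Let $0<\vep<1$, and let
$c$ denote constants independent of $\vep$. For each $k$, take $Q_k$ from
Lemma~\ref{predictor} with $\cG=\cP$, $Y=Z^k_{\zeta_0}$ and $m=1$. Choose
$\delta\in(0,1)$ so that $\log Q_k$ changes by at most $\vep$ when $y$ moves by
at most $2\delta$. Choose $\mathcal U$ so that on it
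$|Z_\zeta-Z_{\zeta_0}|\le\delta$, $\bar N|\log(t/t_0)|\le\vep$ and
$t\overline\sigma\le\sigma:=(1+t_0\overline\sigma)/2$.

By \eqref{regular} and the theorems of Birkhoff and Oseledets, applied at
$\zeta_0$, there are Borel sets $G_C$, $C\in\mathbb N$, whose union has full
measure and such that, for $x\in G_C$, $\zeta\in\mathcal U$, $0\le n\le n'$ and
all $k$,
\begin{gather}
\mu_x^\cP[x_1\cdots x_n]\le Ce^{-nh+\vep n},\label{ga}\\
|\det T_k^{(n)}(x)|\ge C^{-1}e^{-nL_k-c\vep n},\qquad
\|T_k^{(n)}(x)^{-1}\|\le Ce^{n\chi_k+c\vep n},\label{gb}\\
\prod_{j=n}^{n'-1}Q_k(\theta^jx,y_j,x_{j+1})
\ge C^{-1}e^{-(n'-n)(h-L_k)^+-c\vep n'},\label{gc}
\end{gather}
the last whenever $|y_j-Z^k_\zeta(\theta^jx)|\le\delta$ for $n\le j<n'$. For
almost every $\omega$ we can fix letters $(x_n)_{n\le0}$ and a value of $C$ such
that the corresponding conditional measure $\nu=\mu_x^\cP$ has $\nu(G_C)>0$. From
now on all points have this past, and $\zeta\in\mathcal U$ is arbitrary.

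Each letter acts on the projections $Z^k$ by an invertible affine map. Given
$y\in\R^{D_k}$ and a word $w$, let $y_j$ be the preimage of $y$ under the
composition belonging to the first $j$ letters of $w$. Thus, if $x\in[w]$,
\begin{equation}\label{pullback}
y_j-Z^k(\theta^jx)=T_k^{(j)}(x)^{-1}\bigl(y-Z^k(x)\bigr).
\end{equation}
Let $Q_k^{n,n'}(y,w)$ be the product in \eqref{gc} for these $y_j$. Since $y_j$
depends only on $y$ and the first $j$ letters, we have
\begin{equation}\label{sumone}
\sum_{w_{n+1},\dots,w_{n'}}Q_k^{n,n'}(y,w)\le1
\quad\text{for fixed }y,w_1,\dots,w_n .
\end{equation}

Let $z\in\R^d$, let $r$ be small, and put $G=\{x\in G_C\mid|Z(x)-z|\le r\}$. The
constants implied by $\lesssim$ will not depend on $z$ or $r$.

If $h<L_\ell$, choose $k$ with $L_{k-1}\le h<L_k$, and put
$\gamma=D_{k-1}+(h-L_{k-1})/\chi_k$. Let $n$ be the largest integer with
$Ce^{n\chi_k+c\vep n}r\le\delta$. By \eqref{gb}, \eqref{pullback} and \eqref{gc},
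every $x\in G$ satisfies
$Q_k^{0,n}(\pi_kz,x_1\cdots x_n)\ge C^{-1}e^{-c\vep n}$. So, by \eqref{sumone},
$G$ meets at most $Ce^{c\vep n}$ cylinders of length $n$. If $h\ge L_\ell$, put
$k=\ell+1$, $\gamma=d$ and $n=0$, and the last statement is trivial. In both
cases $\gamma\ge s$.

Fix a cylinder $[w]$ of length $n$ meeting $G$, and let $n'\ge n$ be the least
integer with $\sigma^{n'}\le r$. We claim that
\begin{equation}\label{piece}
\nu(G\cap[w])\lesssim r^{D_{k-1}}e^{-n(h-L_{k-1})+c\vep n'} .
\end{equation}
For $k=1$ this is \eqref{ga}. For $k>1$, let $I$ be the number of cylinders
$[w']\subset[w]$ of length $n'$ that meet $G$. For each of them pick
$x\in G\cap[w']$ and consider the ellipsoid
\[
Z^{k-1}(x)+T_{k-1}^{(n')}(x)\{v\mid|v|\le\delta\}.
\]
It lies in the ball of radius $2r$ about $\pi_{k-1}z$, and its volume is
$\gtrsim e^{-n'L_{k-1}-c\vep n'}$. For $y$ in the ellipsoid, \eqref{pullback} and
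$\|T_{k-1}\|\le1$ show that \eqref{gc} applies to $Q_{k-1}^{n,n'}(y,w')$.
Integrating \eqref{sumone} over the ball, we get
\[
I\,e^{-n'L_{k-1}}e^{-(n'-n)(h-L_{k-1})-c\vep n'}\lesssim r^{D_{k-1}}.
\]
As $\nu(G\cap[w])\le ICe^{-n'h+\vep n'}$, this proves \eqref{piece}.

Finally, $n'\le c\log(1/r)$, so summing \eqref{piece} over $w$ gives
$\nu(G)\lesssim r^{\gamma-c\vep}$. By the mass distribution principle,
$\dimH A_\zeta^\omega\ge\gamma-c\vep$, which exceeds $s'$ if $\vep$ is small.
\end{proof}

We turn to the criterion for regularity. Fix an invariant ergodic lift, an
admissible $\cG$ and a $\cG$-affine $Y\colon\cX\to\R^D$, and put
$\cH=\cG\vee Y$. Call a sequence $(Y_n)$ \emph{faithful} if $Y_n\to Y$ uniformly
and $\E(f\mid\cG\vee Y_n)\to\E(f\mid\cH)$ in $L^1$ for every $f\in L^1$.

\begin{lemma}\label{faithful}
Suppose that $Y_n\to Y$ uniformly. If the $Y_n$ are $\cH$-measurable, or if they
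are $\cG$-affine and $h(\cG\vee Y_n)\to h(\cH)$, then $(Y_n)$ is faithful.
\end{lemma}

\begin{proof}
Let $w=x_1\cdots x_m$. In both cases
$\liminf_nH(w\mid\cG\vee Y_n)\ge H(w\mid\cH)$. Take $Q$ from
Lemma~\ref{predictor}. The expected relative entropy of the law of $w$ given
$\cG\vee Y_n$ with respect to $Q(x,Y_n,\cdot)$ equals
\[
-\E\log Q(x,Y_n,w)-H(w\mid\cG\vee Y_n),
\]
which is at most $2\vep$ for large $n$. The same bound holds with $Y$ in place of
$Y_n$, and $Q(x,Y_n,\cdot)\to Q(x,Y,\cdot)$ uniformly in total variation. As
$\vep$ is arbitrary, Pinsker's inequality gives the required convergence when $f$
is the indicator of $\{w=u\}$. Products of such indicators with bounded
$\cG$-measurable functions span a dense subspace of $L^1$.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{key}
Let $(Y_n),(Y_n^1),\dots,(Y_n^J)$ be faithful sequences, with $Y_n$ being
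$\cG$-affine with linear part $S_n$. Let $\Gamma_n\colon\cX\to\GL_D(\R)$ be
$\cG$-measurable, with $\|\Gamma_n\|\to0$ uniformly. Assume the following.
\begin{enumerate}
\item[(i)] The matrices $B_n=\Gamma_n^{-1}S_n(\Gamma_n\circ\theta)$ have norms at
most a constant $\sigma<1$ and converge almost surely to an invertible $B$, with
$\log|\det B|$ integrable.
\item[(ii)] For each $j$, the maps $V_n^j=\Gamma_n^{-1}(Y_n^j-Y_n)$ converge
uniformly to a map $V^j$ which is $\cH$-affine with linear part $B$.
\item[(iii)] The sets $\Delta^\cH_{V^1}(x),\dots,\Delta^\cH_{V^J}(x)$ together
span $\R^D$ almost surely.
\end{enumerate}
Then $h(\cH)\le h(\cG)+\E\log|\det B|$.
\end{proposition}

\begin{proof}
Let $O$ be the closed unit ball of $\R^D$, and write $\mu_x=\mu_x^\cG$. Put
\[
\delta_n(x,x')=\Gamma_n(x)^{-1}\bigl(Y_n(x')-Y_n(x)\bigr),\qquad
m_n(x)=\mu_x\{x'\mid\delta_n(x,x')\in O\}.
\]
Almost surely $m_n>0$. Let $\mu_{n,x}=\mu_x/m_n(x)$, and let $\lambda_{n,x}$ be
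its image under $\delta_n(x,\cdot)$. We will show that these blow-ups converge to
Lebesgue measure.

\emph{Step 1.} For $R>0$ and $f\in L^1$,
\begin{equation}\label{average}
\E\int_{\{|\delta_n(x,x')|\le R\}}|f(x')|\,d\mu_{n,x}(x')\le C_R\|f\|_1,
\end{equation}
where $C_R$ depends only on $R$ and $D$. To see this, work on one atom of $\cG$,
where $\Gamma_n$ and the conditional measure are fixed. Given $x'$, cover
$\{x\mid|\delta_n(x,x')|\le R\}$ by $C_R$ sets whose images under
$\Gamma_n^{-1}Y_n$ have diameter at most $1$. On each of these sets, $m_n$ is at
least the measure of the set, so the integral of $1/m_n$ over it is at most $1$.
Now use Fubini's theorem.

\emph{Step 2.} Put $Y_n^0=Y_n$ and $V_n^0=V^0=0$. Let $f$ be bounded,
$\bar f=\E(f\mid\cH)$ and $\psi\in C_c(\R^D)$. We claim that, for $0\le j\le J$,
\begin{equation}\label{indep}
\int\bigl(f(x')-\bar f(x)\bigr)\,\psi\bigl(\delta_n(x,x')+V^j(x')\bigr)
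\,d\mu_{n,x}(x')\to0\quad\text{in probability.}
\end{equation}
By \eqref{average} and the uniform continuity of $\psi$, we may replace $V^j$ by
$V^j_n$. The integrand vanishes unless $|\delta_n|\le R$, for some fixed $R$. For
fixed $x$,
\[
\delta_n(x,x')+V_n^j(x')=\Gamma_n(x)^{-1}\bigl(Y_n^j(x')-Y_n(x)\bigr)
\]
is a function of $Y_n^j(x')$. So the integral does not change if $f$ is replaced
by $f_n=\E(f\mid\cG\vee Y_n^j)$. Choose an elementary $g$ with
$\|\bar f-g(\cdot,Y)\|_1<\vep$, and put $g_n=g(\cdot,Y_n)$. By faithfulness,
$\|f_n-g_n\|_1<\vep$ and $\|g_n-\bar f\|_1<\vep$ for large $n$. Write
\[
f_n(x')-\bar f(x)=(f_n-g_n)(x')+\bigl(g_n(x')-g_n(x)\bigr)+(g_n-\bar f)(x).
\]
By \eqref{average}, the first term contributes $O(\vep)$ in $L^1$. The second is
$O_g(R\|\Gamma_n\|)$ when $|\delta_n|\le R$, so its contribution tends to zero in
$L^1$. The third contributes the product of a function of $L^1$-norm less than
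$\vep$ and a function of bounded $L^1$-norm. As $\vep$ is arbitrary,
\eqref{indep} follows from Markov's inequality.

\emph{Step 3.} Let $\kappa_x^j=V^j_*\mu_x^\cH$, and let $\phi$ be continuous on
$\R^D$. The case $j=0$ of \eqref{indep}, applied to the function $\phi(V^j)$,
says that
\[
\int F\bigl(\delta_n(x,x'),V^j(x')\bigr)\,d\mu_{n,x}(x')
-\int F\,d(\lambda_{n,x}\times\kappa^j_x)\to0
\]
in probability when $F(z,v)=\psi(z)\phi(v)$. By uniform approximation and
\eqref{average}, this extends to all $F\in C_c(\R^{2D})$. Since $V^j$ is bounded,
we may insert this into \eqref{indep} for the index $j$ and $f=\phi(V^j)$. We
obtain
\begin{equation}\label{periodic}
\iint\Bigl(\phi(v)-\int\phi\,d\kappa_x^j\Bigr)\psi(z+v)
\,d\lambda_{n,x}(z)\,d\kappa_x^j(v)\to0\quad\text{in probability.}
\end{equation}
By \eqref{average}, the random measures $\lambda_{n,x}$ are tight for the vague
topology. Let $(\lambda,\kappa^1,\dots,\kappa^J)$ be a subsequential limit in
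distribution of $(\lambda_{n,x},\kappa_x^1,\dots,\kappa_x^J)$. Use
\eqref{periodic} for countable dense families of $\phi$ and $\psi$. It shows
that, almost surely, each function $v\mapsto\int\psi(z+v)\,d\lambda(z)$ is
constant on the support of each $\kappa^j$. Thus $\lambda$ is invariant under
translation by the difference of any two points of one such support.

These differences generate a dense subgroup of $\R^D$. Indeed, let $G(x)$ be the
group generated by the sets $\Delta^\cH_{V^j}(x)$, and let
$\varrho(x)=\sup_z\operatorname{dist}(z,G(x))$. By (iii), $\varrho$ is finite. By
(ii) and \eqref{diff}, $B(x)G(\theta x)\subset G(x)$, whence
$\varrho\le\sigma\,\varrho\circ\theta$. As $\varrho$ and $\varrho\circ\theta$
have the same distribution, $\varrho=0$.

So $\lambda$ is a multiple of Lebesgue measure. Since $\lambda_{n,x}(O)=1$ and
$\lambda(\partial O)=0$, it is the multiple $\lambda_0$ with $\lambda_0(O)=1$.
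Hence $\lambda_{n,x}\to\lambda_0$ in probability.

\emph{Step 4.} Apply \eqref{indep} with $j=0$ to the indicators of the countably
many sets $\{x_1=u\}$. After passing to a subsequence, for almost every $x$ the
image of $\mu_{n,x}|_{\{x_1'=x_1\}}$ under $\delta_n(x,\cdot)$ converges vaguely
to $q_\cH(x)\lambda_0$. For $\mu_x$-almost all $x'$ with $x_1'=x_1$, we have
$\delta_n(x,x')=B_n(x)\delta_n(\theta x,\theta x')$. Therefore \eqref{cond} gives
\[
q_\cG(x)\frac{m_n(\theta x)}{m_n(x)}
=\mu_{n,x}\{x'\mid x_1'=x_1,\ \delta_n(x,x')\in B_n(x)O\}.
\]
The right-hand side is at most $1$, because $B_nO\subset O$, and it converges to
$q_\cH(x)|\det B(x)|$. So the functions $u_n=\log m_n\circ\theta-\log m_n$ are
bounded above by the non-negative integrable function $-\log q_\cG$, and
\[
u_n\to\log q_\cH-\log q_\cG+\log|\det B|\quad\text{almost surely.}
\]
If $\log m_n$ is replaced by $\max\{\log m_n,-R\}$ in the definition of $u_n$,
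the upper bound persists and the mean is zero. Letting $R\to\infty$, Fatou's
lemma gives $\E u_n\ge0$. A second application of Fatou's lemma gives
$0\le-h(\cH)+h(\cG)+\E\log|\det B|$.
\end{proof}

Consider now family (T). For a class $\alpha$, let $\rho_\alpha$ be the supremum
of $\|T_e\|$ over that class. Our norm condition is
\begin{equation}\label{norm}
\rho_\alpha+\rho_\beta\le1\quad\text{whenever distinct classes $\alpha,\beta$
occur in one system }F^\lambda .
\end{equation}
It holds if $\overline\sigma\le1/2$. It enters only through the following lemma.

\begin{lemma}\label{countable}
Assume \eqref{norm}. Fix a code tree, an infinite path $\bi$ and
$\xi\in\R^d\setminus\{0\}$. Only countably many infinite paths $\bj$ satisfy
$\xi\cdot Z_\bb(\bj)=\xi\cdot Z_\bb(\bi)$ for all $\bb\in\R^{d\cA}$.
\end{lemma}

\begin{proof}
We show that such a path $\bj\ne\bi$ is determined by the edge along which it
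leaves $\bi$. Remove the common initial segment, and replace $\xi$ by its
normalised image under the transposed linear part of that segment. Then $|\xi|=1$
and the paths $\bi$ and $\bj$ start with edges of different classes $\alpha$ and
$\beta$. Take $b_\alpha=(1-\rho_\alpha)\xi$, $b_\beta=-(1-\rho_\beta)\xi$ and all
other translations zero. Every map then sends the closed unit ball into itself.

Let $e_1,e_2,\dots$ be the edges of $\bj$, and let $z_n$ be the point coded by
$e_{n+1}e_{n+2}\cdots$. We have
\[
\rho_\beta-1+\xi\cdot T_{e_1}z_1=\xi\cdot Z_\bb(\bi)\ge1-2\rho_\alpha
\ge2\rho_\beta-1 .
\]
This forces $T_{e_1}z_1=\rho_\beta\xi$ and $|z_1|=1$, so $z_1$ is determined.
Suppose that $z_n$ is determined and $|z_n|=1$. Write
$z_n=b_\gamma+T_{e_{n+1}}z_{n+1}$, where $\gamma$ is the class of $e_{n+1}$. Then
$\gamma\in\{\alpha,\beta\}$, and equality in the triangle inequality gives
$z_n=b_\gamma/|b_\gamma|$ and $|z_{n+1}|=1$. So $z_n$ determines $\gamma$, and
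with it $e_{n+1}$ and $z_{n+1}$.
\end{proof}

Here is our first main theorem.

\begin{theorem}\label{mainA}
Let $P$ be an ergodic $\Xi$-invariant probability measure with
$\int N_1\,dP<\infty$. Assume that $\overline\sigma\le1/2$ or, more generally,
that \eqref{norm} holds. There is a set $\cE\subset\R^{d\cA}$ with
$\dimp\cE\le d\cA-1$ such that, for $P$-almost all $\omega$,
\[
\dimH A_\ba^\omega=\dimp A_\ba^\omega=\dimb A_\ba^\omega=\min\{s_0,d\}
\quad\text{for all }\ba\in\R^{d\cA}\setminus\cE,
\]
where $s_0$ is the zero of the pressure.
\end{theorem}

\begin{proof}
Let $J=d\cA$. Fix an invariant ergodic lift and an index $k$, and put
$\eta(\ba)=h(\cP\vee Z^k_\ba)$. By Proposition~\ref{reduction} and the countable
stability of packing dimension, it is enough to show that
$\cE'=\{\ba\mid\eta(\ba)>(h-L_k)^+\}$ has packing dimension at most $J-1$.

Fix $0<\vep<1$. We claim that for each $\ba\in\cE'$ there is $m\in\mathbb N$ such
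that, for all $0<r<1/m$, the set
\[
\{\ba'\mid|\ba'-\ba|\le r\text{ and }|\eta(\ba')-\eta(\ba)|\le1/m\}
\]
lies within distance $\vep r$ of a hyperplane through $\ba$.

Suppose not. Choosing points one at a time, each far from a hyperplane through
$\ba$ and the earlier ones, we find $r_n\to0$ and vectors
$\bb_n^1,\dots,\bb_n^J$ in the unit ball such that
\[
|\det(\bb_n^1,\dots,\bb_n^J)|\ge\vep^J\quad\text{and}\quad
\eta(\ba+r_n\bb_n^j)\to\eta(\ba).
\]
Along a subsequence the $\bb_n^j$ converge to a basis $\bb^1,\dots,\bb^J$. We
apply Proposition~\ref{key} with
\[
\cG=\cP,\qquad Y_n=Y=Z^k_\ba,\qquad Y_n^j=Z^k_{\ba+r_n\bb_n^j},\qquad
\Gamma_n=r_n\mathrm{Id}.
\]
The sequences are faithful by Lemma~\ref{faithful}. Since $Z_\ba$ is linear in
$\ba$, conditions (i) and (ii) hold with $B_n=B=T_k$ and $V^j=Z^k_{\bb^j}$. If
(iii) fails at $x$, there is $v\ne0$ such that each $v\cdot V^j$ is
$\mu_x^\cH$-almost surely constant. The tree and $\pi_k$ are constant on the atom
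of $x$. So Lemma~\ref{countable}, with $\xi=\pi_k(x)^*v$, shows that $\mu_x^\cH$
is carried by a countable set. But $h(\cH)=\eta(\ba)>0$, so almost all
$\mu_x^\cH$ are non-atomic. Thus (iii) holds, and the proposition gives
$\eta(\ba)\le h-L_k$. This contradicts $\ba\in\cE'$ and proves the claim.

We finish with a standard covering argument (compare \cite{MV}). Split $\cE'$
into countably many sets $\cE''$, on each of which $m$ is constant and $\eta$
varies by at most $1/m$, and each of diameter less than $1/m$. By the claim, the
part of $\cE''$ in a ball of radius $r<1/m$ centred in $\cE''$ is covered by
$C_J\vep^{1-J}$ balls of radius $\vep r$ centred in $\cE''$. Iterating, we see
that the upper box counting dimension of $\cE''$ is at most
$J-1+\log C_J/\log(1/\vep)$. The same bound holds for $\dimp\cE'$, and we let
$\vep\to0$.
\end{proof}

In family (S) there is only one direction in which to perturb, and first
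derivatives need not separate the points of a fibre. We will use higher
derivatives and a matching anisotropic choice of $\Gamma_n$. This requires
control of the invariant subspaces.

\begin{lemma}\label{irreducible}
Let $\mu$ be an invariant ergodic lift satisfying \textup{(R)}.
\begin{enumerate}
\item[(a)] Every $T$-invariant field of subspaces is the sum of some of the
$E_j$.
\item[(b)] If $v\ne0$ is a vector depending measurably on $\omega$ alone, then
almost surely $v\notin E_{<j}\oplus E_{>j}$ for $j=1,\dots,\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a $\cP$-measurable field $U^-$ and a $\cP^+$-measurable field
$U^+$ are almost surely transverse if one of them is $T$-invariant. Let $F$ be
the event that they are not transverse. If $U^+$ is invariant and $n\ge0$, then
$x\notin F$ exactly when
\[
T^{(K)}(\theta^nx)\,U^+(\theta^{n+K}x)\quad\text{is transverse to}\quad
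T^{(n)}(x)^{-1}U^-(x).
\]
Neither $U^+(\theta^{n+K}x)$ nor the space on the right depends on
$x_{n+1},\dots,x_{n+K}$. Hence (R) gives $\mu(F\mid\theta^{-n}\cP)\le1-c$
whenever $\Xi^n\omega\in\Omega_0$, which happens for infinitely many $n$. These
conditional probabilities converge almost surely to the indicator of $F$, so
$\mu(F)=0$. If $U^-$ is invariant, argue in the same way with the letters
$x_{-n-K+1},\dots,x_{-n}$ and the $\sigma$-algebras $\theta^n\cP^+$.

(a) An invariant field $W$ is the sum of the invariant fields $W\cap E_j$, by
Oseledets' theorem applied to $W$. Suppose that $W'=W\cap E_j$ is neither $\{0\}$
nor $E_j$. The cocycles induced on $E_{\le j}/E_{<j}$ and $E_{\ge j}/E_{>j}$ each
have a single exponent. Write them in $\cP^+$-measurable and $\cP$-measurable
orthonormal frames, respectively. Theorem~\ref{invariance}, for $f=\theta$ and
the cocycle induced by $T^{-1}$, shows that $E_{<j}\oplus W'$ is
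$\cP^+$-measurable. For $f=\theta^{-1}$ and the cocycle induced by
$T\circ\theta^{-1}$, it shows that $W'\oplus E_{>j}$ is $\cP$-measurable. These
two invariant fields intersect in $W'$ and do not span $\R^d$. So they are not
transverse, a contradiction.

(b) The proper subspace $E_{<j}$ is transverse to $\R v$, so $v\notin E_{<j}$.
The field $E_{<j}\oplus\R v$ is $\cP^+$-measurable and has dimension at most
$D_j$. Being transverse to $E_{>j}$, it meets $E_{>j}$ only in $0$.
\end{proof}

Our second main theorem needs no norm bound beyond contractivity.

\begin{theorem}\label{mainB}
Let $P$ be an ergodic $\Xi$-invariant probability measure with
$\int N_1\,dP<\infty$. Assume the twisting condition, and assume that the
translations within each $F^\lambda$ are pairwise distinct. There is a countable
set $\cE$ such that, for $P$-almost all $\omega$, the fractals generated by the
maps $tT_e+a_e$ satisfy
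\[
\dimH A_t^\omega=\dimp A_t^\omega=\dimb A_t^\omega=s_*(t)
\quad\text{for all }t\in(0,1/\overline\sigma)\setminus\cE .
\]
\end{theorem}

\begin{proof}
Fix an invariant ergodic lift satisfying (R) and an index $k$, and put $D=D_k$.
By Propositions~\ref{equilibrium} and~\ref{reduction}, it suffices to prove
\eqref{regular} for all but countably many $t$.

There are finitely many $\sigma$-algebras $\cG$ generated by $\cP$ and a
collection of sums of the $E_j$. They are admissible, because these sums are
$T$-invariant. For each of them, the graph of $t\mapsto h(\cG\vee Z_t^k)$, like
any subset of the plane, has only countably many isolated points. Fix a parameter
$t$ which gives an isolated point on none of these graphs. Put $Y=Z^k_t$ and
$\cH=\cP\vee Y$, and suppose that $h(\cH)>0$. We must show that
$h(\cH)\le h-L_k$. Here and below, $T_k$, $\chi_j$ and $L_k$ refer to the
parameter $t$.

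\emph{Step 1: a filtration.} By \eqref{coding}, $u\mapsto Z_u(x)$ is a power
series whose $n$-th coefficient is $O(\overline\sigma^n)$, uniformly in $x$. Let
$Y^{(i)}$ be the $i$-th Taylor coefficient of $u\mapsto Z_u^k$ at $t$. Let
$W_r(x)$ be the span of the sets $\Delta^\cH_{Y^{(i)}}(x)$ with $i\le r$. These
fields are $\cH$-measurable and increase with $r$, and $W_0=\{0\}$. For $x',x''$
in the atom of $\theta^{-1}\cH$ containing $x$, we have
\[
T_k(x)\bigl(Z_u^k(\theta x')-Z_u^k(\theta x'')\bigr)
=(t/u)^{N_1}\bigl(Z_u^k(x')-Z_u^k(x'')\bigr).
\]
Differentiating up to $r$ times at $u=t$ and using \eqref{cond}, we see that
$W_r$ is $T_k$-invariant. In particular its dimension is constant, so there is
$R$ with $W_r=W_R$ for all $r\ge R$. By Lemma~\ref{irreducible}(a), each
$\pi_k^{-1}W_r$ is a sum of Oseledets spaces.

We claim that $W_R=\R^D$. Otherwise $\pi_k^{-1}W_R\subset E_{<j}\oplus E_{>j}$
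for some $j$. For almost every $x$ the measure $\mu_x^\cH$ is non-atomic. So
there are distinct $x',x''$ in the atom of $x$ such that all Taylor coefficients
of $Z_u(x')-Z_u(x'')$ at $u=t$ lie in $E_{<j}(x)\oplus E_{>j}(x)$. By
analyticity, so do all its coefficients at $u=0$. The first non-zero one is
$T_\bi(a_e-a_{e'})$, where $\bi$ is the common initial part of the two paths and
$e\ne e'$ are their next edges. There are countably many such vectors, and they
depend only on $\omega$. This contradicts Lemma~\ref{irreducible}(b).

\emph{Step 2: the perturbation.} Let $\cG=\cP\vee\sigma(W_1,\dots,W_R)$. This is
one of the finitely many $\sigma$-algebras above, and $\cG\vee Y=\cH$. By the
choice of $t$, there are non-zero $\tau_n\to0$ such that $Y_n=Z^k_{t+\tau_n}$
satisfies $h(\cG\vee Y_n)\to h(\cH)$. Take $J=1$ and $Y_n^1=\E(Y_n\mid\cH)$. Both
sequences are faithful by Lemma~\ref{faithful}. Let $\Pi_r$ be the orthogonal
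projection onto $W_r\cap W_{r-1}^\perp$, and put
\[
\Gamma_n=\sum_{r=1}^R\tau_n^r\,\Pi_r .
\]
We check the hypotheses of Proposition~\ref{key}.

The linear part $S_n=(1+\tau_n/t)^{N_1}T_k$ of $Y_n$ preserves the filtration.
Hence
\[
B_n=\sum_{r\le r'}\tau_n^{r'-r}\,\Pi_rS_n(\Pi_{r'}\circ\theta)
\ \longrightarrow\ B=\sum_r\Pi_rT_k(\Pi_r\circ\theta).
\]
We have $\|B_n\|\le(t+\tau_n)\overline\sigma+R^2|\tau_n|$ and
$|\det B|=|\det T_k|$. So (i) holds once finitely many $n$ are discarded.

The vector $\widetilde Y^{(i)}=Y^{(i)}-\E(Y^{(i)}\mid\cH)$ lies in $W_i$, and
$Y_n-Y_n^1=\sum_{i=1}^R\tau_n^i\widetilde Y^{(i)}+O(|\tau_n|^{R+1})$ uniformly.
Therefore
\[
V_n=\Gamma_n^{-1}(Y_n^1-Y_n)\ \longrightarrow\
V=-\sum_{r=1}^R\Pi_r\widetilde Y^{(r)}\quad\text{uniformly.}
\]
The map
\[
V_n-B_n(V_n\circ\theta)=\Gamma_n^{-1}\bigl(Y_n^1-S_n(Y_n^1\circ\theta)\bigr)
-\Gamma_n^{-1}\bigl(Y_n-S_n(Y_n\circ\theta)\bigr)
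\]
is $\theta^{-1}\cH$-measurable, and so is its limit $V-B(V\circ\theta)$. This
gives (ii).

Let $W$ be the span of $\Delta_V^\cH$. It is $B$-invariant by \eqref{diff}. As
$\Pi_r$ is $\cH$-measurable, $\Pi_rW$ is spanned by $\Pi_r\Delta^\cH_{Y^{(r)}}$,
and so it is the whole range of $\Pi_r$. Thus, for every $r$, the cocycle induced
by $T_k$ on $W_r/W_{r-1}$ is a quotient of the restriction of $B$ to $W$. Since
the $\pi_k^{-1}W_r$ are sums of Oseledets spaces, each $\chi_j$ with $j\le k$
occurs in one of these quotients with its full multiplicity $d_j$. It therefore
occurs on $W$ with multiplicity at least $d_j$. Hence $\dim W\ge D$, which is
(iii).

Proposition~\ref{key} now gives $h(\cH)\le h(\cG)-L_k\le h-L_k$.
\end{proof}

The twisting condition always holds for $d=1$. It also holds in the following two
situations.

\begin{corollary}\label{generic}
Let $\Lambda$ be finite, and fix translations which are pairwise distinct within
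each $F^\lambda$.
\begin{enumerate}
\item[(a)] Let $P$ be an ergodic $\Xi$-invariant probability measure with
$\int N_1\,dP<\infty$. For Lebesgue almost every tuple $(T_e)_e$ with
$\max_e\|T_e\|<1$, the Hausdorff, packing and box counting dimensions of
$A^\omega$ equal $\min\{s_0,d\}$ for $P$-almost all $\omega$.
\item[(b)] The conclusion of Theorem~\ref{mainB} holds for a single affine
iterated function system whose linear parts generate a Zariski dense subgroup of
$\GL_d(\R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the tree almost surely never branches, the fractal is a point and $s_0=0$.
Exclude this case. We verify the twisting condition for $d\ge2$.

Let $\rho=\wedge^{m_1}\otimes\wedge^{m_2}\otimes\wedge^{m_3}$, where
$0\le m_i\le d$. Let $\cL$ be the complex span of $\rho(\SL_d(\mathbb C))$, which
contains $\rho(\GL_d(\mathbb C))$. For any invertible complex matrices $T_e$, let
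$\cL_K(\omega)\subset\cL$ be the span of the $\rho(T_\bi)$ over paths of length
$N_K$ from the root. Its dimension is non-decreasing in $K$. It is enough to
show, for each $\rho$, that almost surely $\cL_K=\cL$ for large $K$. Indeed, in
the twisting condition we may assume that each pair has complementary dimensions.
The three transversality conditions then say that a product of three
determinants does not vanish, and this product is a non-zero matrix coefficient
of some $\rho$.

The space $\cL_{K+K'}(\omega)$ is spanned by the products of elements of
$\cL_K(\omega)$ and $\cL_{K'}(\Xi^K\omega)$. By ergodicity, it follows that
$\lim_K\dim\cL_K$ is almost surely constant. Take $K$ and then $K'$ so large that
all three spaces have this dimension. Let $g$ and $g'$ be any of the matrices
$T_\bi$ defining $\cL_K(\omega)$ and $\cL_{K'}(\Xi^K\omega)$, respectively. The
spaces
\[
\mathcal M=\rho(g)^{-1}\cL_K(\omega)\quad\text{and}\quad
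\mathcal M'=\cL_{K'}(\Xi^K\omega)\rho(g')^{-1}
\]
contain the identity and have the same dimension as the span of
$\mathcal M\mathcal M'$. Hence $\mathcal M=\mathcal M'$ is a finite-dimensional
algebra, and $\rho^{-1}(\mathcal M)$ is a Zariski closed group. If this group
contains $\SL_d(\mathbb C)$, then $\cL_K=\cL$.

In case (b), take $N_n=n$. The equality $\mathcal M=\mathcal M'$ shows that
$\mathcal M$ does not depend on the choices made and is normalised by $\rho(g)$
for every long product $g$, hence by every $\rho(T_e)$. It also contains each
$\rho(T_e^{-1}T_{e'})=\rho(gT_e)^{-1}\rho(gT_{e'})$. So $\rho^{-1}(\mathcal M)$
contains the commutator subgroup of the group generated by the $T_e$. That
subgroup is Zariski dense in $\SL_d(\mathbb C)$, and (b) follows.

For (a), first let the $T_e$ freely generate a subgroup of the group in
Theorem~\ref{dense}. Different paths of length $N_K$ give different elements
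$g^{-1}T_\bi$, each of word length at most $2N_K=O(K)$. Almost surely their
number grows exponentially in $K$. An abelian subgroup of a free group is cyclic
and has at most $4N_K+1$ elements that short. So for large $K$ these elements
generate a non-abelian group, and $\cL_K=\cL$. For a fixed finite labelled tree,
the condition $\cL_K=\cL$ is Zariski open in $(T_e)_e$, and there are countably
many such trees. Hence the twisting condition holds for Lebesgue almost all real
tuples.

The set of tuples for which the conclusion of (a) fails is measurable, since the
Hausdorff and box counting dimensions are Borel functions of a compact set. By
Theorem~\ref{mainB}, it meets almost every ray from the origin in a countable
set. It is therefore null.
\end{proof}

\begin{remark}\label{sharp}
The bound $d\cA-1$ in Theorem~\ref{mainA} is attained in every dimension. Take
two maps with linear part $\operatorname{diag}(\frac13,\frac14,\dots,\frac14)$,
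so that $s_0=\log2/\log3$. On the hyperplane where the two translations have the
same first coordinate, the attractor has dimension at most $1/2<s_0$.

The constant $1$ in \eqref{norm} cannot be increased when $d\ge2$. Two
homotheties with ratios satisfying $\rho_1+\rho_2>1$ have $s_0>1$, while their
attractor lies on a line for all translations. The same example shows that the
twisting condition cannot simply be dropped from Theorem~\ref{mainB}.

Finally, the exceptional set in Theorem~\ref{mainB} may be infinite. For the maps
$tx$, $tx+1$ and $tx+3$ it is dense in $[1/4,1/3]$, by \cite{PS}.
\end{remark}

\end{document}
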